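# Sharp and global-in-time realizability preservation for finite volume discretizations of kinetic moment models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A numerical solution of a kinetic moment system must remain realizable for its closure to be defined. Fan, Huang and Wu proved that one step of a second-order HLL scheme preserves realizability for two five-moment closures, under a sufficient CFL condition. We treat every closure, every odd number of moments and every order of reconstruction, and obtain wave-speed and CFL conditions that are both necessary and sufficient. The admissible time step grows by a factor of up to two, and no consistent two-point flux allows a larger one. For Gaussian-EQMOM we show that the characteristic speeds are admissible at all states exactly when there are at most two nodes. We then pass from one step to all steps. With an arbitrarily small margin in the wave speeds and the limiter, the solution on a periodic mesh stays for all time in a compact set of strictly realizable states. For every locally bounded closure, the time step therefore has a positive lower bound independent of time and of the BGK relaxation time. This also holds on polytopal meshes in any dimension. Counterexamples show that, in general, the wave-speed margin cannot be dropped and the CFL ratio must depend on the mesh.

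**Keywords.** kinetic equations, moment method, realizability, HLL flux, optimal CFL condition, invariant domain

**MSC codes.** 65M08, 65M12, 82C40, 35L60

## 1. Introduction

Moment methods replace the distribution function of a kinetic equation by finitely many velocity moments, and a closure supplies the flux of the highest one. Among quadrature-based closures, Gaussian-EQMOM [1, 8] and HyQMOM [5, 6, 15] are widely used because they give hyperbolic systems. Both need the transported vector to be *realizable*, that is, to consist of the moments of a nonnegative distribution. A discretization has to maintain this property.

The corresponding problem for gas dynamics is well studied. Einfeldt, Munz, Roe and Sjögreen [2] related positivity of the HLL scheme to its wave speeds. Zhang and Shu [16] reached high order through a convex decomposition of the cell average and a scaling limiter, and Johnson and Rossmanith [9] recast this as a bound on the outflow from each cell. The geometric quasilinearization (GQL) of Wu and Shu [14] replaces nonlinear constraints by families of linear ones. We use all of these ideas.

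For HyQMOM, Johnson, Rossmanith and Vaughan [10] built positivity-preserving discontinuous Galerkin schemes with five moments. For the HyQMOM hierarchy of [5], realizability was proved by Laurent and Fox [11] for an HLL scheme, and by Zhang, Chen, Huang and Yong [15] for first-order kinetic schemes. The closest work is that of Fan, Huang and Wu [3], on two-node Gaussian-EQMOM and three-point HyQMOM. With piecewise linear reconstruction and HLL speeds $\delta^-\le0\le\delta^+$ tailored to each closure, they proved that a forward Euler step preserves realizability if

$$\frac{\Delta t}{\Delta x}\max_i\big(\delta^+_{i+\frac12}-\delta^-_{i+\frac12}\big)\le\frac12 .\tag{1.1}$$

For HyQMOM their conclusion allows the update to lie on the boundary of the moment set.

This leaves two questions. The first is to find the exact conditions on the speeds and the time step. The second is whether the step can be repeated up to a prescribed time. The speeds may be unbounded near the boundary of the moment set, so the admissible time steps could have a finite sum. For this reason, guaranteed time steps are usually tied to a cap on the wave speeds [9]. Similarly, lower bounds on the discrete density for the Euler equations are assumed, or produced by extra damping, in [4].

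We answer both questions for $2N+1$ moments, with $N\ge1$ arbitrary.

1. **Exact conditions** (Theorems 3.5 and 3.6). The admissible speeds are determined by the extreme Gauss nodes of the closed moment sequence. For linear reconstruction, (1.1) can be replaced by $\frac{\Delta t}{\Delta x}\max|\delta^\pm|<\frac12$, and the update is then strictly realizable. At every order, the resulting bound is optimal among consistent two-point fluxes. The sufficiency part refines the arguments of [3, 9, 11].
2. **Characteristic speeds** (Corollary 3.7). For Gaussian-EQMOM, the usual choice of the extreme eigenvalues as HLL speeds preserves realizability if and only if $N\le2$.
3. **Global solvability** (Theorems 3.9 and 3.10). With arbitrarily small margins, the scheme has a compact invariant set that does not depend on the closure. No bound on the solution is assumed. The proof reduces the scheme by GQL to scalar exchange processes, to which we apply an idea from the theory of balanced Markov chains [13].

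Section 2 recalls the models and the moment set. Section 3 contains the results and their proofs. Section 4 gives counterexamples that delimit the global theorem, and Section 5 concludes.

## 2. Preliminary

### 2.1. Quadrature-based moment models

Let $\mathbf M=(M_0,\dots,M_{2N})^\top$, with $M_k=\int v^kf\,dv$. The BGK equation $\partial_tf+v\partial_xf=(f^{eq}-f)/\tau$ leads to

$$\partial_t\mathbf M+\partial_x\mathbf F(\mathbf M)=\frac{\mathcal E(\mathbf M)-\mathbf M}{\tau},\qquad \mathbf F(\mathbf M)=(M_1,\dots,M_{2N},\overline M_{2N+1}(\mathbf M))^\top .\tag{2.1}$$

Here $\mathcal E(\mathbf M)$ is the moment vector of the Maxwellian with density $\rho=M_0$, velocity $U=M_1/M_0$ and temperature $\theta=M_2/M_0-U^2$. The value $\tau=\infty$ is allowed.

A *closure* is any function $\overline M_{2N+1}$. It is *homogeneous* if $\mathbf F(\alpha\mathbf M)=\alpha\mathbf F(\mathbf M)$ for $\alpha>0$. Gaussian-EQMOM computes $\overline M_{2N+1}$ from a mixture of $N$ Gaussians that matches $\mathbf M$, with weights $\rho_i>0$, centres $v_i$ and common variance $\sigma^2$. Three-point HyQMOM ($N=2$) uses three Dirac masses, one of them at $U$.

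### 2.2. Realizability

Write $\langle\sum p_kv^k\rangle_{\mathbf M}=\sum p_kM_k$, and let $\mathbf M_\circ$ be the moment vector of the standard Gaussian. Let $\mathcal P$ be the compact set of nonnegative polynomials $p$ of degree at most $2N$ with $\langle p\rangle_{\mathbf M_\circ}=1$. The set of strictly realizable vectors is the open convex cone [12]

$$\Omega=\{\mathbf M:\ \langle p\rangle_{\mathbf M}>0\ \text{ for all }p\in\mathcal P\}.\tag{2.2}$$

Since nonnegative polynomials in one variable are sums of squares, $\mathbf M\in\Omega$ means that the Hankel matrix $\mathcal H(\mathbf M)=(M_{j+k})_{j,k=0}^N$ is positive definite. The closure $\overline\Omega$ is given by (2.2) with $\ge$.

We write $\mathbf A\preceq\mathbf B$ if $\mathbf B-\mathbf A\in\overline\Omega$. For $0<c\le C$, the set $\{c\mathbf M_\circ\preceq\mathbf M\preceq C\mathbf M_\circ\}$ is a compact subset of $\Omega$. Every compact subset of $\Omega$ lies in such a set.

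The closure extends $\langle\cdot\rangle_{\mathbf M}$ to degree $2N+1$, with $\langle vp\rangle_{\mathbf M}=\langle p\rangle_{\mathbf F(\mathbf M)}$. For $\mathbf M\in\Omega$, this functional has monic orthogonal polynomials

$$Q_{k+1}=(v-a_k)Q_k-b_kQ_{k-1}\quad(0\le k\le N),\qquad Q_{-1}=0,\quad Q_0=1,\quad b_1,\dots,b_N>0 .$$

Only $a_N$ depends on the closure, and prescribing $a_N$ is equivalent to prescribing $\overline M_{2N+1}$.

**Theorem 2.1** (Gauss quadrature [7, 12]). *Let $\mathbf M\in\Omega$ and let $\overline M_{2N+1}$ be any real number. The zeros of $Q_1,\dots,Q_{N+1}$ are real and simple, and those of consecutive polynomials interlace strictly. If $\xi_0<\dots<\xi_N$ are the zeros of $Q_{N+1}$, there are $w_j>0$ such that $\langle p\rangle_{\mathbf M}=\sum_jw_jp(\xi_j)$ whenever $\deg p\le2N+1$.*

Put $\xi^-(\mathbf M)=\xi_0$ and $\xi^+(\mathbf M)=\xi_N$. Three-point HyQMOM is the closure $a_2=U$, and its abscissas are the $\xi_j$. The HyQMOM hierarchy of [5] is $a_N=\frac1N\sum_{k<N}a_k$. Both are smooth on $\Omega$. They are homogeneous, as is Gaussian-EQMOM.

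## 3. Realizability-preserving finite volume schemes

Section 3.1 collects the tools. Sections 3.2 and 3.3 treat transport and relaxation, and Section 3.4 treats several dimensions.

### 3.1. Auxiliary results

**Lemma 3.1.** *For every closure and every $\mathbf M\in\Omega$,*

$$\xi^-(\mathbf M)=\min_{p\in\mathcal P}\frac{\langle p\rangle_{\mathbf F}}{\langle p\rangle_{\mathbf M}},\qquad \xi^+(\mathbf M)=\max_{p\in\mathcal P}\frac{\langle p\rangle_{\mathbf F}}{\langle p\rangle_{\mathbf M}} .\tag{3.1}$$

*Hence $\delta\mathbf M\preceq\mathbf F$ if and only if $\delta\le\xi^-$, and $\mathbf F\preceq\delta\mathbf M$ if and only if $\delta\ge\xi^+$.*

*Proof.* By Theorem 2.1, the quotient is the mean of the $\xi_j$ with weights $w_jp(\xi_j)\ge0$. It equals $\xi_j$ when $p$ is a multiple of $\prod_{k\ne j}(v-\xi_k)^2$. ∎

Thus $\xi^\pm$ are the extreme eigenvalues of $\mathcal H(\mathbf M)^{-1}\mathcal H(\mathbf F)$. They are locally bounded on $\Omega$ if the closure is.

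Let $He_k$ be the monic Hermite polynomials and let $h_k$ be the largest zero of $He_k$. In particular $h_3=\sqrt3$ and $h_4=(3+\sqrt6)^{1/2}$. The next lemma confirms the extension to $N\ge3$ anticipated in [3], and identifies its constant.

**Lemma 3.2.** *For Gaussian-EQMOM,*

$$\min_iv_i-h_{N+1}\sigma\le\xi^-<\xi^+\le\max_iv_i+h_{N+1}\sigma .$$

*The constant $h_{N+1}$ cannot be reduced.*

*Proof.* The Gauss nodes of the $i$th Gaussian are $v_i+\sigma z$, where $He_{N+1}(z)=0$. Apply Lemma 3.1 to each Gaussian and add. Equality holds for a single Gaussian, and in the limit where one weight dominates and its centre is extreme. ∎

Let $s_{\min}$ and $s_{\max}$ be the extreme eigenvalues of $\partial\mathbf F/\partial\mathbf M$. They are the extreme zeros of

$$\chi(v)=v^{2N+1}-\sum_{k=0}^{2N}\frac{\partial\overline M_{2N+1}}{\partial M_k}\,v^k .$$

Part (i) below is essentially known. It is included for comparison.

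**Proposition 3.3.**

*(i) For both HyQMOM closures, $s_{\min}<\xi^-$ and $\xi^+<s_{\max}$.*

*(ii) The same holds for Gaussian-EQMOM with $N\le2$.*

*(iii) For Gaussian-EQMOM with $N\ge3$, there are states arbitrarily close to $\mathbf M_\circ$ with $s_{\min}<0$ and $s_{\max}<2<\xi^+$.*

*Proof.* By reflection symmetry, it suffices to treat the upper end in (i) and (ii).

(i) For the hierarchy, $\chi=Q_N\big(Q_{N+1}-\frac{N+1}Nb_NQ_{N-1}\big)$ by [15, Proposition 4.1]. Interlacing gives $\chi(\xi^+)<0$. For the three-point closure, differentiation of the relation $\langle(v-U)Q_2^2\rangle_{\mathbf M}=0$ gives

$$\chi=(v-U)(Q_2^2-2b_2Q_2-b_1b_2),\qquad\text{while}\qquad Q_3=(v-U)(Q_2-b_2).\tag{3.2}$$

So $\chi(\xi^+)=-(\xi^+-U)b_2(b_1+b_2)<0$. In both cases $\chi$ has a zero above $\xi^+$.

For Gaussian-EQMOM, shift and rescale so that $\sigma=1$ and $v_1<\dots<v_N=0$. Let $\mathcal T=\exp(-\frac12\partial_v^2)$. Then

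$$\mathcal Tv^k=He_k,\qquad \mathcal T[(v-r)g]=(v-r)\mathcal Tg-(\mathcal Tg)'.\tag{3.3}$$

By [8], the zeros of $\chi$ are real, and

$$\chi=\mathcal T\Big[(v-\tilde v)\prod_i(v-v_i)^2\Big],\qquad \tilde v=\frac{\sum_i\rho_i\pi_iv_i}{\sum_i\rho_i\pi_i},\qquad\pi_i=\prod_{j\ne i}(v_i-v_j)^2 .\tag{3.4}$$

(To see (3.4), note that $\chi$ is orthogonal to the derivatives of the ansatz with respect to its parameters. For $g=\mathcal T^{-1}\chi$ this reads $g(v_i)=g'(v_i)=0$ and $\sum\rho_ig''(v_i)=0$.)

(ii) If $N=1$, then $\xi^+=1$ and $s_{\max}=\sqrt3$. Let $N=2$, normalize $\rho_1+\rho_2=1$, and put $d=-v_1$. Then $\tilde v=-\rho_1d$. The function

$$\phi(y)=\frac{He_3(y)}{He_2(y)}=y-\frac{2y}{y^2-1}$$

maps $(1,\infty)$ onto $\mathbb R$ and satisfies $\phi'\ge1$. Define $y_0>1$ by $\phi(y_0)=-\rho_1d$. We show that $\xi^+\le y_0<s_{\max}$.

The number $y_0$ is the largest zero of $\mathcal T[v^2(v+\rho_1d)]=He_3+\rho_1d\,He_2$, and it is simple. By (3.3), $\chi$ arises from this cubic by applying $g\mapsto(v+d)g-g'$ twice. At the largest real zero of a monic $g$, the image equals $-g'\le0$. So this map never lowers the largest real zero, and it raises a simple one. Hence $s_{\max}>y_0$.

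Now let $Z$ be standard normal, $y>1$ and $P=\alpha_0+\alpha_1Z+\alpha_2He_2(Z)$. Minimizing over $\alpha_0$ and then over $\alpha_1$ gives

$$\mathbb E[(y-Z)P^2]=y(\alpha_0^2+\alpha_1^2+2\alpha_2^2)-2\alpha_0\alpha_1-4\alpha_1\alpha_2\ \ge\ 2\alpha_2^2\,\phi(y).$$

The leading coefficient $\alpha_2$ is unchanged by translation. Applying the estimate to both Gaussians, we obtain for every polynomial $P$ of degree at most two

$$\langle(y_0-v)P^2\rangle_{\mathbf M}\ge2\alpha_2^2\big[\rho_2\phi(y_0)+\rho_1\phi(y_0+d)\big]\ge2\alpha_2^2\big[\phi(y_0)+\rho_1d\big]=0 .$$

Lemma 3.1 gives $\xi^+\le y_0$. The argument also covers $d=0$, where (3.4) is extended by continuity.

(iii) Take $v_i=-(N-i)\ell$, $\rho_N=1$, and $\rho_i=\eta$ for $i<N$. Fix $\ell$ and let $\eta\to0$. The moments up to order $2N+1$ tend to those of the standard Gaussian, so $\xi^+\to h_{N+1}\ge h_4>2$. Also $\tilde v\to0$, so $\chi$ tends to a positive multiple of

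$$He_3+\sum_{k=4}^{2N+1}\beta_kHe_k,\qquad0<\beta_k=O(1/\ell).$$

Every term is positive for $v>h_{2N+1}$, and $He_3\ge2$ on $[2,h_{2N+1}]$. For large $\ell$, the limit is therefore positive on $[2,\infty)$. The same is then true of the monic polynomial $\chi$ for small $\eta$, so $s_{\max}<2$. Finally, the zeros of $\chi$ have sum $\tilde v+2\sum v_i<0$. ∎

The last lemma concerns scalars. It is a version of the fact that balanced chains of stochastic matrices have absolute probability sequences bounded away from zero (Touri and Nedić [13, Section 5.1]). We need it in the form of a convex invariant set.

Fix $K\ge2$, $\epsilon\in(0,1)$ and $\Gamma\ge1$, and put $\gamma=\epsilon/(1+\Gamma)$. For $u\in\mathbb R^K$ write $u(I)=\sum_{i\in I}u_i$. For $0<c\le C$ define

$$\mathcal K(c,C)=\Big\{u\in\mathbb R^K:\ \sum_iu_i\le KC,\quad u(I)\ge c\gamma^{K-|I|}\ \text{ for all }I\ne\emptyset\Big\}.$$

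This set is closed and convex, and

$$[c,C]^K\subset\mathcal K(c,C)\subset[c\gamma^{K-1},KC]^K.\tag{3.5}$$

**Lemma 3.4.** *Let $u\in\mathcal K(c,C)$ and $u_i'=u_i+\sum_{j\ne i}(r_{ji}u_j-r_{ij}u_i)$, where*

$$0\le r_{ij}\le\Gamma r_{ji},\qquad\sum_{j\ne i}r_{ij}\le1-\epsilon .$$

*Then $u'\in\mathcal K(c,C)$.*

*Proof.* The total sum is conserved. Let $I$ be a nonempty proper subset of the indices, and put $\beta=c\gamma^{K-|I|-1}$. We must show $u'(I)\ge\gamma\beta$.

If $u(I)\ge\beta/(1+\Gamma)$, then $u'(I)\ge\epsilon\,u(I)\ge\gamma\beta$.

Otherwise, let $i\in I$ and $j\notin I$. The constraint for $I\cup\{j\}$ gives

$$u_j\ge\beta-u(I)>\Gamma u(I)\ge\Gamma u_i .$$

Hence $r_{ji}u_j\ge r_{ij}u_i$. Summing over these pairs yields $u'(I)\ge u(I)\ge\gamma\beta$. ∎

### 3.2. Sharp conditions in the collisionless case

With $\lambda=\Delta t/\Delta x$, the transport step is

$$\overline{\mathbf M}^*_i=\overline{\mathbf M}_i-\lambda\big(\widehat{\mathbf F}_{i+\frac12}-\widehat{\mathbf F}_{i-\frac12}\big).\tag{3.6}$$

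The flux at $x_{i+\frac12}$ depends on the left and right traces $\mathbf M^\mp_{i+\frac12}$. For a fixed $\omega\in(0,\frac12]$, we require

$$\mathbf M^+_{i-\frac12},\ \mathbf M^-_{i+\frac12}\in\Omega,\qquad\omega\big(\mathbf M^+_{i-\frac12}+\mathbf M^-_{i+\frac12}\big)\preceq\overline{\mathbf M}_i .\tag{R}$$

For a reconstruction of degree $k\ge1$, let $m=\lceil(k+3)/2\rceil$ and $\omega=1/(m(m-1))$. Then (R) holds if the values at the $m$ Gauss–Lobatto points lie in $\Omega$ [16]. Linear reconstruction has $\omega=\frac12$.

At one interface, call the traces $\mathbf M^L$ and $\mathbf M^R$. Take speeds $\delta^-\le0\le\delta^+$ with $W=\delta^+-\delta^->0$. The HLL flux is $\widehat{\mathbf F}=\mathbf G^+-\mathbf G^-$, where

$$\mathbf G^+=\frac{\delta^+}W\big(\mathbf F(\mathbf M^L)-\delta^-\mathbf M^L\big),\qquad\mathbf G^-=\frac{|\delta^-|}W\big(\delta^+\mathbf M^R-\mathbf F(\mathbf M^R)\big).\tag{3.7}$$

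Introduce the condition

$$\delta^+\big(\xi^-(\mathbf M^L)-\delta^-\big)\ge0,\qquad|\delta^-|\big(\delta^+-\xi^+(\mathbf M^R)\big)\ge0,\tag{W}$$

and the outflow speeds

$$\kappa^+=\frac{\delta^+}W\big(\xi^+(\mathbf M^L)-\delta^-\big),\qquad\kappa^-=\frac{|\delta^-|}W\big(\delta^+-\xi^-(\mathbf M^R)\big).$$

By Lemma 3.1, for every real $\beta$,

$$\mathbf G^\pm\succeq0\iff\text{(W)},\qquad\mathbf G^+\preceq\beta\mathbf M^L\iff\beta\ge\kappa^+,\qquad\mathbf G^-\preceq\beta\mathbf M^R\iff\beta\ge\kappa^-.\tag{3.8}$$

We call the speeds *enclosing* if $[\delta^-,\delta^+]$ contains $\xi^\pm$ of both traces. Enclosing speeds satisfy (W) and $\kappa^\pm\le|\delta^\pm|$. The smallest enclosing interval gives the *minimal* speeds

$$\delta^+=\max\{0,\xi^+(\mathbf M^L),\xi^+(\mathbf M^R)\},\qquad\delta^-=\min\{0,\xi^-(\mathbf M^L),\xi^-(\mathbf M^R)\}.\tag{3.9}$$

**Theorem 3.5** (sufficiency). *Let the closure be arbitrary, and assume (R) and (W). With $\kappa_i=\max\{\kappa^+_{i+\frac12},\kappa^-_{i-\frac12}\}$,*

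$$\overline{\mathbf M}^*_i\succeq\Big(1-\frac{\lambda\kappa_i}\omega\Big)\overline{\mathbf M}_i .\tag{3.10}$$

*Thus $\overline{\mathbf M}_i^*\in\overline\Omega$ if $\lambda\kappa_i\le\omega$, and $\overline{\mathbf M}_i^*\in\Omega$ if $\lambda\kappa_i<\omega$. For enclosing speeds, the latter follows from*

$$\lambda\max_i\big|\delta^\pm_{i+\frac12}\big|<\omega .\tag{3.11}$$

*Proof.* Separate the inflow from the outflow:

$$\overline{\mathbf M}^*_i=\overline{\mathbf M}_i+\lambda\big(\mathbf G^+_{i-\frac12}+\mathbf G^-_{i+\frac12}\big)-\lambda\big(\mathbf G^+_{i+\frac12}+\mathbf G^-_{i-\frac12}\big).\tag{3.12}$$

By (3.8) the inflow lies in $\overline\Omega$, and $\kappa_i\ge0$. By (3.8) and (R),

$$\mathbf G^+_{i+\frac12}+\mathbf G^-_{i-\frac12}\preceq\kappa_i\big(\mathbf M^-_{i+\frac12}+\mathbf M^+_{i-\frac12}\big)\preceq\frac{\kappa_i}\omega\overline{\mathbf M}_i .$$

Substitution into (3.12) gives (3.10). ∎

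The speeds of [3] are enclosing, by Lemma 3.2 for Gaussian-EQMOM and because they equal (3.9) for three-point HyQMOM. With those speeds, (3.11) doubles the bound (1.1) when $\delta^+=-\delta^-$.

**Theorem 3.6** (necessity and optimality). *Let the closure be homogeneous, and fix $\lambda>0$ and $\mathbf M^L,\mathbf M^R,\mathbf M\in\Omega$. In (a) and (b), suppose that the same speeds $\delta^\pm$ are used for all pairs $(\alpha\mathbf M^L,\beta\mathbf M^R)$ with $\alpha,\beta>0$. In each of the following cases there are data satisfying (R) for which (3.6) leaves $\overline\Omega$.*

*(a) Condition (W) fails. The data can then be taken piecewise constant.*

*(b) $\lambda\max\{\kappa^+,\kappa^-\}>\omega$.*

*(c) $\lambda\max|\xi^\pm(\mathbf M)|>\omega$, and $\widehat{\mathbf F}$ is any consistent two-point flux, not necessarily of HLL type.*

*Proof.* Each case has two mirror-image alternatives, and we treat one. Let $\eta>0$ be small, and let $\mathbf G^\pm$ refer to the pair $(\mathbf M^L,\mathbf M^R)$. Since $\overline\Omega$ is closed, it suffices to find an update whose limit as $\eta\to0$ is outside $\overline\Omega$.

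(a) Suppose $\mathbf G^+\notin\overline\Omega$. Put $\mathbf M^L$ in the cells $i\le0$ and $\eta\mathbf M^R$ in the cells $i\ge1$. Then $\overline{\mathbf M}^*_1=\lambda\mathbf G^++O(\eta)$.

(b) Suppose $\lambda\kappa^+>\omega$. Put $\eta\mathbf M^L$ in the cells $i<0$ and $\eta\mathbf M^R$ in the cells $i>0$. Give cell $0$ the left trace $\eta\mathbf M^L$, the right trace $\mathbf M^L$, and the average $(\omega+(1-\omega)\eta)\mathbf M^L$. Then (R) holds, and

$$\overline{\mathbf M}^*_0=\omega\mathbf M^L-\lambda\mathbf G^++O(\eta).$$

The limit is outside $\overline\Omega$ by (3.8).

(c) Suppose $\lambda\xi^+(\mathbf M)>\omega$. Use the data of (b) with $\mathbf M^L=\mathbf M$, but put $\mathbf M$ in the cells $i>0$. The traces agree at both ends of cell $0$, so consistency determines both fluxes. Hence $\overline{\mathbf M}^*_0=\omega\mathbf M-\lambda\mathbf F(\mathbf M)+O(\eta)$, and Lemma 3.1 applies. ∎

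For the Gauss–Lobatto value of $\omega$, the data in cell $0$ come from a polynomial of degree $m-1\le k$. It equals $\mathbf M^L$ at the right endpoint and $\eta\mathbf M^L$ at the other Gauss–Lobatto points. Parts (a) and (b) show that the conditions of Theorem 3.5 are exact. Part (c) shows that, under (R), no flux improves on the bound (3.11) obtained with the speeds (3.9).

**Corollary 3.7.** *Replace $\xi^-,\xi^+$ in (3.9) by $s_{\min},s_{\max}$. For both HyQMOM closures, and for Gaussian-EQMOM with $N\le2$, conditions (R) and (3.11) imply $\overline{\mathbf M}_i^*\in\Omega$. For Gaussian-EQMOM with $N\ge3$ and every $\lambda>0$, there is a pure density jump for which one step leaves $\overline\Omega$.*

*Proof.* The first claim follows from Proposition 3.3(i)–(ii) and Theorem 3.5. For the second, let $\mathbf M^L=\mathbf M^R$ be the state in Proposition 3.3(iii). Then (W) fails, and Theorem 3.6(a) applies. ∎

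*Remark.* Realizability does not imply linear stability. Take three-point HyQMOM at a Maxwellian with $\sqrt3<U/\sqrt\theta<(3+\sqrt6)^{1/2}$. By (3.2), $s_{\min}<0<\xi^-$, so (3.9) upwinds one characteristic field from the wrong side. In practice $[\delta^-,\delta^+]$ should also contain the characteristic speeds. Corollary 3.7 tells when these alone are enough.

### 3.3. The full scheme and global solvability

An explicit source term is handled directly by (3.10).

**Corollary 3.8.** *Assume (R) and (W), and suppose $\overline{\mathbf M}_i+\mu_i\overline{\mathbf S}_i\in\overline\Omega$ for some $\mu_i>0$. Then $\overline{\mathbf M}_i^*+\Delta t\,\overline{\mathbf S}_i\in\Omega$ if*

$$\Delta t\Big(\frac{\kappa_i}{\omega\Delta x}+\frac1{\mu_i}\Big)<1 .$$

*Proof.* Add $\Delta t\,\overline{\mathbf S}_i\succeq-(\Delta t/\mu_i)\overline{\mathbf M}_i$ to (3.10). ∎

For linear reconstruction and the trapezoidal rule, the radius $\mu_i$ of [3, Section 3.3] satisfies the hypothesis, and so does $\mu_i=\tau$. Compared with the condition there, $\delta^+-\delta^-$ is replaced by $\kappa_i$ and the source contribution is halved.

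For stiff relaxation, follow (3.6) by a backward Euler step. Relaxation conserves $\rho$, $U$ and $\theta$, so this step reads

$$\overline{\mathbf M}_i^{n+1}=(1-\vartheta)\overline{\mathbf M}_i^*+\vartheta\,\mathcal E(\overline{\mathbf M}_i^*),\qquad\vartheta=\frac{\Delta t}{\tau+\Delta t}.\tag{3.13}$$

The semi-implicit scheme of [3] has $\mathcal E(\overline{\mathbf M}_i^n)$ in place of $\mathcal E(\overline{\mathbf M}_i^*)$. Both versions preserve $\Omega$ whenever (3.6) does.

To control infinitely many steps, fix any $\epsilon\in(0,\frac12)$ and impose two margins:

$$[\delta^-+\epsilon W,\ \delta^+-\epsilon W]\ \text{ contains }0,\ \xi^\pm(\mathbf M^L)\text{ and }\xi^\pm(\mathbf M^R),\tag{M1}$$

$$\mathbf M^+_{i-\frac12}\succeq\epsilon\overline{\mathbf M}_i,\qquad\mathbf M^-_{i+\frac12}\succeq\epsilon\overline{\mathbf M}_i .\tag{M2}$$

Both can always be enforced. For (M1), widen any enclosing interval at each end by $\epsilon/(1-2\epsilon)$ times its length. If the closure is locally bounded and we start from (3.9), the resulting speeds are bounded whenever the traces range over a compact subset of $\Omega$. We call speeds with this property *locally bounded*.

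For (R) and (M2), use the scaling limiter of [16]. Let $\overline{\mathbf M}_i+\mathbf D_1$ and $\overline{\mathbf M}_i+\mathbf D_2$ be the unlimited traces in cell $i$. Multiply $\mathbf D_1$ and $\mathbf D_2$ by the largest $\zeta\in[0,1]$ such that

$$(1-\epsilon)\overline{\mathbf M}_i+\zeta\mathbf D_{1,2}\succeq0,\qquad(1-2\omega)\overline{\mathbf M}_i-\zeta\omega(\mathbf D_1+\mathbf D_2)\succeq0 .$$

A constraint $\beta\overline{\mathbf M}_i+\zeta\mathbf D\succeq0$ is equivalent to $\zeta\Lambda\le\beta$, where $\Lambda$ is the largest eigenvalue of $-\mathcal H(\overline{\mathbf M}_i)^{-1}\mathcal H(\mathbf D)$. So $\zeta$ is explicit. For smooth data with values in a compact subset of $\Omega$, we have $\mathbf D_{1,2}=O(\Delta x)$, and $\mathbf D_1+\mathbf D_2=0$ in the linear case. The limiter is then inactive on fine meshes.

**Theorem 3.9** (global solvability). *Consider a periodic mesh of $K\ge2$ cells with initial averages in $\Omega$. There is a compact convex set $\mathcal D\subset\Omega^K$ that contains the initial data, depends only on these data and on $N,K,\omega,\epsilon$, and has the following properties.*

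*(i) For every closure, the step (3.6) maps $\mathcal D$ into itself whenever (R), (M1), (M2) and $\lambda\max|\delta^\pm|\le\omega$ hold.*

*(ii) The map $\mathcal E$, applied in every cell, maps $\mathcal D$ into itself.*

*Consequently, suppose that (R), (M1) and (M2) are enforced and that the speeds are locally bounded. Then there is $\Delta t_*>0$, independent of $n$ and of $\tau\in(0,\infty]$, such that every $\Delta t\le\Delta t_*$ satisfies the CFL condition at every step of the scheme (3.6), (3.13). The solution stays in $\mathcal D$ for all $n$. With the largest admissible steps, any time $T$ is reached in at most $\lceil T/\Delta t_*\rceil$ steps.*

*Proof.* For $p\in\mathcal P$, let $u(p)=(\langle p\rangle_{\overline{\mathbf M}_i})_{i=1}^K$. We use Lemma 3.4 with $\Gamma=1/(\omega\epsilon^3)$.

*Step 1: transport preserves each constraint $u(p)\in\mathcal K(c,C)$.* By (M1) and Lemma 3.1,

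$$\epsilon W\,\mathbf M^L\preceq\mathbf F(\mathbf M^L)-\delta^-\mathbf M^L\preceq(1-\epsilon)W\,\mathbf M^L .$$

Also $\epsilon W\le\delta^+\le W$. Hence

$$\epsilon^2W\,\mathbf M^L\preceq\mathbf G^+\preceq(1-\epsilon)\delta^+\mathbf M^L,\tag{3.14}$$

and likewise for $\mathbf G^-$, with $\mathbf M^R$ and $|\delta^-|$.

Apply $\langle p\rangle$ to (3.12) and write $u=u(p)$. Through the interface $i+\frac12$, cell $i$ passes the fraction $\lambda\langle p\rangle_{\mathbf G^+}/u_i$ of its content to cell $i+1$. Cell $i+1$ passes back the fraction $\lambda\langle p\rangle_{\mathbf G^-}/u_{i+1}$ of its own content.

By (R) and (M2), each trace lies between $\epsilon$ and $1/\omega$ times its cell average, in the order $\preceq$. So (3.14) puts both fractions in

$$\big[\epsilon^3\lambda W,\ \lambda W/\omega\big].$$

Their ratio is therefore at most $\Gamma$, however large or small $W$ is. Moreover, (3.14), (R) and the CFL condition bound the total fraction leaving a cell by

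$$(1-\epsilon)\frac{\lambda\max|\delta^\pm|}\omega\le1-\epsilon .$$

Lemma 3.4 applies, with $r_{ij}$ the sum of the fractions passed from cell $i$ to cell $j$.

*Step 2: bounds on the Maxwellians.* Choose $0<c_0\le C_0$ with $c_0\mathbf M_\circ\preceq\overline{\mathbf M}_i^0\preceq C_0\mathbf M_\circ$ for all $i$. Let $\mathcal P_2\subset\mathcal P$ consist of $1$ and the polynomials $(v-a)^2/(1+a^2)$, $a\in\mathbb R$. Suppose that $u(p)\in\mathcal K(c_0,C_0)$ for all $p\in\mathcal P_2$. Apply (3.5) with $p=1$, with $a=0$, and with $a=U_i$. In every cell this gives

$$c_0\gamma^{K-1}\le\rho_i\le KC_0,\qquad\rho_i(U_i^2+\theta_i)\le KC_0,\qquad\rho_i\theta_i\ge c_0\gamma^{K-1}.$$

So $(\rho_i,U_i,\theta_i)$ lies in a fixed compact subset of $\{\rho>0,\theta>0\}$. Hence there are constants $0<c_1\le c_0$ and $C_1\ge C_0$ such that

$$c_1\mathbf M_\circ\preceq\mathcal E(\overline{\mathbf M}_i)\preceq C_1\mathbf M_\circ .\tag{3.15}$$

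*Step 3: the invariant set.* Define

$$\mathcal D=\big\{(\overline{\mathbf M}_i)_{i=1}^K:\ u(p)\in\mathcal K(c_0,C_0)\ \ \forall p\in\mathcal P_2,\quad u(p)\in\mathcal K(c_1,C_1)\ \ \forall p\in\mathcal P\big\}.$$

This set is closed and convex. By (3.5) it contains the initial data, and its elements satisfy

$$c_1\gamma^{K-1}\mathbf M_\circ\preceq\overline{\mathbf M}_i\preceq KC_1\mathbf M_\circ .\tag{3.16}$$

So $\mathcal D$ is a compact subset of $\Omega^K$. Step 1 proves (i). The map $\mathcal E$ leaves $u(p)$ unchanged for $p\in\mathcal P_2$. For every $p\in\mathcal P$, it sends $u(p)$ into $[c_1,C_1]^K$ by (3.15). This proves (ii).

*Step 4: the time step.* By (3.16), (R) and (M2), all traces built from elements of $\mathcal D$ lie in one compact subset of $\Omega$. There the speeds are bounded by some $s_*$. Put $\Delta t_*=\omega\Delta x/s_*$. Since (3.13) is a convex combination of elements of $\mathcal D$, induction on $n$ completes the proof. ∎

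By convexity of $\mathcal D$, the theorem also covers the semi-implicit scheme of [3]. It covers every method built from convex combinations of these steps, such as the standard second- and third-order SSP Runge–Kutta methods. One fixed time step is then valid at all stages.

In particular, the theorem applies to both HyQMOM closures, and to the hierarchy for every $N$. For $N=1$ the hierarchy is the Euler system with adiabatic exponent $3$, and (3.16) bounds the discrete density and pressure from below uniformly in time.

### 3.4. Several space dimensions

Let $x,v\in\mathbb R^d$, and let $\mathbf M$ collect the moments of total degree at most $2N$. Define $\mathcal P$ and $\Omega$ as in Section 2.2. By convex duality, $\Omega$ is again the interior of the moment cone, although in general it is no longer described by a Hankel matrix. For a unit vector $\mathbf n$, define $\xi^\pm(\mathbf M,\mathbf n)$ by (3.1), with the normal flux in place of $\mathbf F$. These numbers are finite because $\mathcal P$ is compact.

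For a closure by a mixture of Gaussians with means $v_i$ and covariances $\Sigma_i\ge0$,

$$\xi^+(\mathbf M,\mathbf n)\le\max_i\Big(v_i\cdot\mathbf n+h_{N+1}\sqrt{\mathbf n^\top\Sigma_i\mathbf n}\Big).$$

Indeed, for each Gaussian, the conditional expectation of $p$ given $v\cdot\mathbf n$ is a nonnegative polynomial of degree at most $2N$ in $v\cdot\mathbf n$. The proof of Lemma 3.2 then applies.

Consider a finite periodic mesh of polytopes $T_i$. Each face quadrature point $e$ has a weight $|e|>0$ and is shared by two cells $T_i$ and $T_j$. Let $\mathbf M_{i,e}$ be the trace from $T_i$. Let $\delta^\pm_{i,e}$ and $\mathbf G^+_{i,e}$ refer to the normal pointing out of $T_i$, so that $\delta^\pm_{j,e}=-\delta^\mp_{i,e}$. The HLL step is

$$\overline{\mathbf M}_i^*=\overline{\mathbf M}_i-\frac{\Delta t}{|T_i|}\sum_{e\in\partial T_i}|e|\big(\mathbf G^+_{i,e}-\mathbf G^+_{j,e}\big).$$

**Theorem 3.10.** *Suppose that the traces lie in $\Omega$, that the speeds are enclosing, and that for fixed weights $\omega_{i,e}>0$,*

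$$\sum_e\omega_{i,e}\mathbf M_{i,e}\preceq\overline{\mathbf M}_i,\qquad\Delta t\,|e|\,\delta^+_{i,e}<\omega_{i,e}|T_i| .$$

*Then $\overline{\mathbf M}_i^*\in\Omega$. If (M1) and (M2) hold at all points $e$, equality is allowed in the CFL condition, and the conclusions of Theorem 3.9 hold with constants depending on the mesh and the weights.*

*Proof.* By (3.1), $0\preceq\mathbf G^+_{i,e}\preceq\delta^+_{i,e}\mathbf M_{i,e}$. The inflow therefore lies in $\overline\Omega$, and the outflow is at most a fraction less than one of $\overline{\mathbf M}_i$. This proves the first claim.

For the second, put $u_i(p)=|T_i|\langle p\rangle_{\overline{\mathbf M}_i}$. Estimate (3.14) is unchanged. So the fraction of $u_i$ passing through $e$ lies between

$$\frac{\epsilon^3\Delta t\,|e|\,W_e}{|T_i|}\qquad\text{and}\qquad\frac{\Delta t\,|e|\,W_e}{\omega_{i,e}|T_i|},$$

and the fractions leaving $T_i$ sum to at most $1-\epsilon$. Step 1 thus holds with

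$$\Gamma=\frac{\max_i|T_i|}{\epsilon^3\min_{i,e}\omega_{i,e}|T_i|}.$$

In Step 2, use $1$ and the polynomials $|v-a|^2/(d+|a|^2)$, $a\in\mathbb R^d$, whose moments are again unchanged by $\mathcal E$. Steps 2–4 then carry over, with the cell volumes absorbed into $c_0,C_0,c_1,C_1$. ∎

## 4. Examples

The following exact examples show why Theorem 3.9 has its present form. All of them use piecewise constant reconstruction and $\tau=\infty$.

**Example 4.1 (without a margin, the time steps can collapse).** Let $N=1$ and $\overline M_3=3M_1$. The flux $\mathbf F=\mathbf A\mathbf M$ is linear and strictly hyperbolic, with eigenvalues $0$ and $\pm\sqrt3$. Take two periodic cells with

$$\overline{\mathbf M}_1^0=(1,1,1+\eta)^\top,\qquad\overline{\mathbf M}_2^0=\tfrac12\overline{\mathbf M}_1^0 .$$

Use the minimal speeds (3.9) and any steps $\lambda_n$ satisfying (3.11) with $\omega=\frac12$. All iterates lie in $\Omega$ by Theorem 3.5. We claim that, for small $\eta>0$, the scheme never passes the time $2\eta\Delta x$.

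Let $p=(v-1)^2$ and $\mathbf B=(1,1,1)^\top$. Then $\mathbf A\mathbf B=(1,1,3)^\top\in\Omega$ and $\langle p\rangle_{\mathbf A\mathbf B}=2$. Choose a bounded neighbourhood $\mathcal N$ of $(\mathbf B,\frac12\mathbf B)$ on which

$$\mathbf A\overline{\mathbf M}_1,\ \mathbf A\overline{\mathbf M}_2\in\Omega,\qquad\langle p\rangle_{\mathbf A(\overline{\mathbf M}_1-\overline{\mathbf M}_2)}>\tfrac12 .$$

For iterates in $\mathcal N$, Lemma 3.1 gives $\xi^->0$, so $\delta^-=0$. A step then transfers $\lambda_n\mathbf A(\overline{\mathbf M}_1-\overline{\mathbf M}_2)$ from cell 1 to cell 2. If the iterates $0,\dots,n-1$ lie in $\mathcal N$, it follows that

$$0<\langle p\rangle_{\overline{\mathbf M}_1^n}<\eta-\frac12\sum_{k<n}\lambda_k .$$

So $\sum_{k<n}\lambda_k<2\eta$. The $n$th iterate is therefore within $O(\eta)$ of $(\mathbf B,\frac12\mathbf B)$, uniformly in $n$, and it lies in $\mathcal N$ if $\eta$ is small. Induction proves the claim.

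Thus Theorem 3.9 is false for $\epsilon=0$. Preserving realizability at each step does not by itself guarantee a solution up to a given time.

**Example 4.2 (the ratio $\Delta t_*/\Delta x$ must depend on the mesh).** Keep this closure and take the $2\pi$-periodic data $(2+\sin x)(1,1,1+\eta)^\top$. At $x=0$, the exact solution has

$$\langle p\rangle=2\eta-(2-2\eta)t+O(t^2),$$

uniformly for $\eta\le1$. For small $\eta$, it lies outside $\overline\Omega$ at $T=2\eta$.

Run the scheme with admissible steps $\Delta t_n\le\Delta x$ and, at all interfaces,

$$\delta^+=-\delta^-=s_n:=\frac{\max_i|\xi^\pm(\overline{\mathbf M}_i^n)|}{1-2\epsilon}.$$

These speeds satisfy (M1), so Theorem 3.9 applies. Only the Fourier modes $1$ and $e^{\pm\mathrm ix}$ occur. Each step multiplies the coefficient of $e^{\mathrm ix}$ by $I-\Delta t_n\big(\mathrm i\mathbf A+O((1+s_n)\Delta x)\big)$.

If $s_n$ stayed bounded up to time $T$ along a sequence $\Delta x\to0$, the numerical solutions would converge uniformly to the exact one. This is impossible, since they lie in $\Omega$. Hence $\Delta t_*/\Delta x\to0$.

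**Example 4.3 (Gaussian-EQMOM can leave its own domain).** Let $N=2$. Put the Maxwellian $(\rho,U,\theta)=(1,0,1)$ in cell $0$ and the Maxwellian $(1,0,2)$ in all other cells. Both (3.9) and the speeds of [3] give $\delta^+=-\delta^-=s$ at the two ends of cell $0$. With $r=\lambda s\in(0,1)$,

$$\overline{\mathbf M}_0^*=(1,\,0,\,1+r,\,0,\,3+9r)^\top,\qquad M_4-3M_2^2=3r(1-r)>0 .$$

This vector is strictly realizable. But a two-node Gaussian ansatz with zero third cumulant has $v_1=v_2$ or $\rho_1=\rho_2$, so its fourth cumulant is nonpositive. The update therefore lies in the exceptional set identified in [1]. For every admissible $\Delta t>0$, the closure is undefined at the next step.

A global theorem for Gaussian-EQMOM thus requires a modified closure, and Theorem 3.9 covers every locally bounded modification. For instance, one may fix $R>0$, project $a_N$ onto $[U-R\sqrt\theta,\,U+R\sqrt\theta]$, and set $a_N=U$ wherever the inversion fails.

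## 5. Conclusion

For any closure of the $2N+1$ moment equations, the extreme Gauss nodes determine when an HLL step preserves realizability. For homogeneous closures the conditions are also necessary, and the CFL bound is optimal among consistent two-point fluxes. With arbitrarily small margins, the scheme has a compact invariant set. For locally bounded closures it then runs for all time with a fixed time step, uniformly in the relaxation time and in any dimension.

The global result is proved for periodic meshes, and the lower bound (3.16) is exponentially small in the number of cells. It guarantees that the computation terminates, but it is not a practical estimate of the time step. Examples 4.1 and 4.2 show that neither the wave-speed margin nor the dependence on the mesh can be removed for general closures. Whether they can be removed for HyQMOM in particular remains open.
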